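\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}

\title{Maximal $k$-wise Intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least size of a family of subsets of $[n]$ that is maximal subject to any $k$ of its members having a common element. The problem of finding $f(n,k)$ goes back to Erd\H{o}s and Kleitman in 1974. For large $n$ it is solved when $k=3$, and $f(n,k)$ is known to have order $2^{n/(k-1)}$ for each fixed $k$. We determine the coefficient of $2^{n/(k-1)}$ up to an absolute additive constant, for every $k$ and all sufficiently large $n$. In particular, when $k-1$ divides $n$,
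\[
f(n,k)=\bigl(k+4\log_2k+O(1)\bigr)\,2^{n/(k-1)}.
\]
Both the upper and the lower bound are new.
\end{abstract}

\section{Introduction}

Saturation problems ask how small a structure can be if it has a given property and cannot be enlarged without losing it. Their study for graphs began with Erd\H{o}s, Hajnal and Moon~\cite{EHM}. For set systems, Erd\H{o}s and Kleitman~\cite{EK} raised several such problems, among them one on matchings (see~\cite{BLST}) and the following one on intersections.

A family $\mF$ of subsets of $[n]=\{1,\dots,n\}$ is \emph{$k$-wise intersecting} if any $k$ of its members, not necessarily distinct, share an element. It is \emph{maximal} if it lies in no larger such family on $[n]$. The problem is to find the minimum size $f(n,k)$ of a maximal $k$-wise intersecting family.

Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran~\cite{BCHLLTT} proved that $f(n,3)=2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3$ for large $n$, and identified the extremal families. For $k\ge4$, Janzer~\cite{Janzer} showed that $f(n,k)=\Theta_k(2^{n/(k-1)})$. When $n$ is a large multiple of $k-1$, these two papers give
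\[
(1+c_k)(k-1)\le \frac{f(n,k)}{2^{n/(k-1)}}\le (k-1)2^{k-3}
\]
with an unspecified $c_k>0$. We also recall a note, due we believe to Luo, that lowers the right-hand side to $4k-10$. We cannot give a reference for it, and we do not use it.

To state our result for all residues of $n$, define
\[
g_r(n)=(r+\rho)2^q,\qquad\text{where } n=rq+\rho \text{ and } 0\le\rho<r.
\]
This is $2^{s_1}+\dots+2^{s_r}$, where $s_1,\dots,s_r$ are the part sizes of a balanced partition of $[n]$. Thus the theorem of~\cite{BCHLLTT} says that $f(n,3)=g_2(n)-3$. We show that the general answer has the same form, except that the ground set has to be enlarged by about $4\log k$ points. Here and below, $\log$ has base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge3$ and all sufficiently large $n$,
\[
\bigl|f(n,k)-g_{k-1}\bigl(n+\lfloor4\log k\rfloor\bigr)\bigr|\le C\,2^{n/(k-1)}.
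\]
In particular, if moreover $k-1$ divides $n$, then $f(n,k)=(k+4\log k+O(1))2^{n/(k-1)}$.
\end{theorem}

The theorem combines a lower bound with a construction. Most of the work lies in the former.

\begin{theorem}\label{thm:lower}
There are absolute constants $C_0$ and $r_0$ such that, for every $r\ge r_0$ and all sufficiently large $n$, we have $f(n,r+1)\ge g_r(n+\lfloor4\log r\rfloor-C_0)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $r\ge2$, $\ell=\lceil\log r\rceil$ and $n\ge4r^2(\ell+11)$, then $f(n,r+1)\le g_r(n+4\ell+23)$.
\end{theorem}

\begin{remark}
The link between maximal families and generating sets by disjoint unions comes from~\cite{BCHLLTT}. Bounding such generators through the Alon--Frankl argument~\cite{AF} and clique counting is due to Ellis~\cite{Ellis}, and was developed by Ellis and Sudakov~\cite{ES}. We take two ideas from Janzer~\cite{Janzer}. One is to apply maximality to a set that avoids whole blocks of a partition. The other is to let a set carry special elements only if it omits part of its own block.
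\end{remark}

\paragraph{Organization and notation:}
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. Section~\ref{sec:upper} gives the construction and deduces Theorem~\ref{thm:main}, and Section~\ref{sec:small} comments on small $k$. We put $r=k-1$ throughout and write $2^S$ for the power set of $S$. Partitions may have empty parts. Constants implicit in $O(\cdot)$ are absolute, while $o(\cdot)$ refers to $n\to\infty$ with $r$ fixed.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Proof Overview}

In this section $r$ is sufficiently large, $n$ is sufficiently large in terms of $r$, and $\mF$ is a maximal $(r+1)$-wise intersecting family on $[n]$. Let $\mD=\{[n]\sm F:F\in\mF\}$ and $M=|\mD|=|\mF|$. We call the members of $\mD$ \emph{faces}.

\begin{lemma}\label{lem:basic}
Every subset of a face is a face, and no $r+1$ faces cover $[n]$. If $A\subseteq[n]$ is not a face, then $[n]\sm A$ can be partitioned into $r$ faces.
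\end{lemma}

\begin{proof}
The second assertion restates the intersection property. Adding a subset of a face preserves it, so maximality gives the first. If $A$ is not a face, then by maximality $A$ and some $r$ faces cover $[n]$. Shrinking these faces gives the partition.
\end{proof}

We prove the lower bound in the following linear form.

\begin{proposition}\label{prop:linear}
There is an absolute constant $C_0\in\mathbb N$ with the following property. If $q$ is an integer and $b:=r+n-rq$ satisfies $r-4\log r\le b\le2r$, then $M\ge(b+4\log r-C_0)2^q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Proposition~\ref{prop:linear}]
Let $n'=n+\lfloor4\log r\rfloor-C_0$ and $q=\lfloor n'/r\rfloor$. As $r$ is large, $n\le n'\le n+4\log r$, so $b$ lies in the required range. Finally, $g_r(n')=(b+\lfloor4\log r\rfloor-C_0)2^q$.
\end{proof}

Fix $q$ and $b$ as in the proposition. The \emph{weight} of a family $\mathcal H$ is $w(\mathcal H)=|\mathcal H|/2^q$. We may assume that
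\begin{equation}\label{eq:N}
N:=w(\mD)\le b+4\log r.
\end{equation}

\begin{definition}
The \emph{value} of a set $X$ is $\nu(X)=|X|-q+1$. Let $\Phi$ be the largest total value of a collection of pairwise disjoint faces. Fix a collection $S_1,\dots,S_m$ attaining it, in which all values are positive, and call its members \emph{blocks}. A face is \emph{exceptional} if it is contained in no block. Let $\mE$ be the family of exceptional faces, and put $E=N-\Phi+2$.
\end{definition}

For every integer $x$ we have $1+x\le2^x$, so $\nu(X)\le w(2^X)$. The cubes $2^{S_i}$ share only the empty set, and $m\le n\le2^q$. Hence
\begin{equation}\label{eq:Phi}
\Phi\le\sum_{i=1}^m w(2^{S_i})\le N-w(\mE)+1,
\qquad\text{so}\qquad w(\mE)\le E\quad\text{and}\quad E\ge1.
\end{equation}

The first step, carried out in Section~\ref{sec:structure}, shows that the blocks account for nearly all of $\mD$.

\begin{theorem}\label{thm:structure}
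We have $E=O(\log r)$ and $m\ge r/3$.
\end{theorem}

The second step, in Section~\ref{sec:four}, explains the constant $4$. We take a random subset $A$ of two suitable blocks and partition $[n]\sm A$ into $r$ faces. Typically each of the two blocks is met by at least two parts. Each of these four incidences costs about $\log r$ elements, because only about a $1/r$ fraction of the relevant exceptional faces meet a given block. The other parts must absorb these elements, which increases $\Phi$ by about $4\log r$.

Both steps rest on one counting lemma. Given $W\subseteq[n]$ and $Y\subseteq[n]\sm W$, the \emph{trace} of a set $X$ is $X\cap(W\cup Y)$.

\begin{lemma}\label{lem:count}
Let $\mA\subseteq2^W$, and let $\mK$ be a collection of $s$-element sets of faces. Suppose that each $A\in\mA$ comes with a partition of $[n]\sm A$ into $r$ faces, exactly $s$ of which are declared \emph{counted}, such that:
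\begin{enumerate}
\item[(i)] every part meeting $W$ is counted;
\item[(ii)] the uncounted parts have total value at most $\varphi$;
\item[(iii)] for at least a $\theta$ fraction of the sets $Y\subseteq[n]\sm W$, the traces of the counted parts form a member of $\mK$.
\end{enumerate}
Then
\[
\frac{|\mA|}{2^{|W|}}\le\frac{2^{\varphi-b+s}}{\theta}\cdot\frac{|\mK|}{2^{sq}}.
\]
\end{lemma}

\begin{proof}
For $A\in\mA$, let $V$ be the set of elements outside $W$ that lie in counted parts. By (i) and (ii),
\[
r(q-1)+b=n\le|W|+|V|+(r-s)(q-1)+\varphi,
\]
so $|V|\ge s(q-1)+b-\varphi-|W|$. The traces of the counted parts depend only on $Y\cap V$, so at least $\theta2^{|V|}$ sets $Y\subseteq V$ produce a member of $\mK$. The union of that member is $(W\sm A)\cup Y$, which determines both $A$ and $Y$. Hence $|\mK|\ge\theta|\mA|2^{s(q-1)+b-\varphi-|W|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

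The \emph{disjointness graph} of a family joins two members when they are disjoint. We use three known results, in which $r\ge2$ and $\varepsilon>0$ are fixed.
\begin{itemize}
\item (Alon and Frankl~\cite{AF}; a proof of this form is in \cite[Section~2.2]{BCHLLTT}.) The disjointness graph of a family of $M\ge2^{(1/(r+1)+\varepsilon)n}$ subsets of $[n]$ has $o(M^{r+1})$ copies of $K_{r+1}$.
\item (The removal lemma~\cite{EFR}.) A graph with $M\to\infty$ vertices and $o(M^{r+1})$ copies of $K_{r+1}$ can be made $K_{r+1}$-free by deleting $o(M^2)$ edges.
\item (Zykov~\cite{Zykov}.) A $K_{p+1}$-free graph on $x$ vertices has at most $(x/p)^p$ copies of $K_p$.
\end{itemize}

\begin{definition}
A subset of $[n]$ is \emph{light} if it meets at most $0.06M$ faces. A set $X\subseteq[n]$ is \emph{typical} if, in every partition of $X$ into $r$ faces, the union of any three parts is light.
\end{definition}

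\begin{lemma}\label{lem:typical}
At most $2^n/8$ subsets of $[n]$ are not typical.
\end{lemma}

\begin{proof}
Put $y=b/r$, so that $q=n/r+1-y$. The maximum of $y2^{1-y}$ is $2/(e\ln2)<1.0615$. Since $r$ is large, \eqref{eq:N} gives
\begin{equation}\label{eq:M}
M\le1.062\,r\,2^{n/r}.
\end{equation}
Lemma~\ref{lem:basic} gives $2^n-M\le M^r$, so $M\ge2^{(n-1)/r}$. We may therefore delete $o(M^2)$ edges from the disjointness graph of $\mD$ to obtain a $K_{r+1}$-free graph $G$.

Only $o(M^r)=o(2^n)$ sets have a partition into $r$ faces that has an empty part or uses a deleted edge. Every other non-typical set is the union of an $r$-clique of $G$ containing a triangle with fewer than $0.94M$ common neighbours. The common neighbourhood of a triangle is $K_{r-2}$-free. As $0.94\cdot1.062<0.999$ and $r$ is large, Zykov's theorem and \eqref{eq:M} bound the number of these cliques by
\[
M^3\Bigl(\frac{0.94M}{r-3}\Bigr)^{r-3}\le(2r)^3\,0.999^{r-3}\,2^n\le\frac{2^n}{16}.\qedhere
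\]
\end{proof}

Let $\mL(W)$ be the family of light faces that meet $W$.

\begin{lemma}\label{lem:hard}
If $|W|\ge3n/(2r)$, then $\Phi\ge b-2-2.9\,w(\mL(W))$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, at most a quarter of the sets $A\subseteq W$ are faces. By Lemma~\ref{lem:typical} and Markov's inequality, for at least three quarters of the sets $A\subseteq W$, the set $(W\sm A)\cup Y$ is typical for at least half of all $Y\subseteq[n]\sm W$. So at least half of the subsets of $W$ are non-faces with this property.

For each such $A$, partition $[n]\sm A$ into $r$ faces and count the parts that meet $W$. The traces of all $r$ parts partition $(W\sm A)\cup Y$ into faces. When this set is typical, the traces of the counted parts are therefore distinct members of $\mL(W)$. Group the sets $A$ by the number $s$ of counted parts. Apply Lemma~\ref{lem:count} to each group with $\mK=\binom{\mL(W)}s$, $\varphi=\Phi$ and $\theta=1/2$. Summing gives
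\[
\frac12\le2^{\Phi-b+1}\sum_{s\ge0}\frac{(2w(\mL(W)))^s}{s!}=2^{\Phi-b+1}e^{2w(\mL(W))}.
\]
The lemma follows since $2\log e<2.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:typical} and \eqref{eq:M}, there is a typical set of size at least $n/2$ whose complement is not a face. Partition it into $r$ faces, and let $W_0$ be the union of the three largest parts. Then $W_0$ is light and $|W_0|\ge3n/(2r)$. Lemma~\ref{lem:hard} and \eqref{eq:N} give
\begin{equation}\label{eq:initial}
\Phi\ge b-2-0.174N\ge0.82b,\qquad\text{and hence}\qquad0.12N\le0.15\Phi.
\end{equation}

We now apply Lemma~\ref{lem:hard} to a better set. Choose $i,j\in[m]$ independently, each taking the value $l$ with probability $\nu(S_l)/\Phi$. Since $\nu(S_l)\le1+\log N$, these probabilities are $O(\log r/r)$. Thus $\Pr(i=j)=O(\log r/r)$, and by \eqref{eq:Phi} the expectation of $w(2^{S_i})+w(2^{S_j})$ is $O(\log r)$.

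A set meeting a block meets at least half of the subsets of that block. So the blocks met by a light face $X$ have total value at most $0.12N\le0.15\Phi$, and $X$ meets $S_i\cup S_j$ with probability at most $0.3$. Every face meeting $S_i\cup S_j$ is exceptional or lies in $2^{S_i}\cup2^{S_j}$. Consequently the expectation of $w(\mL(S_i\cup S_j))$ is at most $0.3E+O(\log r)$. Conditioning on $i\ne j$, we find two distinct blocks with
\[
w(\mL(S_i\cup S_j))\le0.31E+O(\log r).
\]
Their union has size at least $2q\ge3n/(2r)$, so Lemma~\ref{lem:hard} yields $\Phi\ge b-0.9E-O(\log r)$. By \eqref{eq:N}, we get $E=N-\Phi+2\le0.9E+O(\log r)$. Hence $E=O(\log r)$.

Finally, $2x\le2+2^{x-1}$ for all integers $x\ge1$. Summing this over $x=\nu(S_l)$ and using \eqref{eq:Phi} gives $2\Phi\le2m+N+1$. Thus $2m\ge\Phi-E$, and \eqref{eq:initial} gives $m\ge r/3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}\label{sec:four}

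For $X\in\mE$, let $\tau(X)$ be the number of blocks that $X$ meets. Choose an ordered pair $(i,j)$ of distinct indices uniformly at random. Then $X$ meets $S_i$ with probability $\tau(X)/m$, and meets both $S_i$ and $S_j$ with probability at most $\tau(X)^2/m^2$. So some pair, say $(1,2)$, satisfies
\[
\sum_{X\text{ meets }S_1}\frac m{\tau(X)}+\sum_{X\text{ meets }S_2}\frac m{\tau(X)}+\sum_{X\text{ meets both}}\frac{m^2}{\tau(X)^2}\le3|\mE|,
\]
where the sums run over exceptional faces. Let $\mE_1(p)$, $\mE_2(p)$ and $\mE_{12}(p)$ consist of the exceptional faces with $\tau(X)\le p$ that meet $S_1$, $S_2$ and both, respectively. Since $m\ge r/3$ and $E\ge1$,
\begin{equation}\label{eq:eta}
w(\mE_1(p)),\ w(\mE_2(p))\le\eta_p\quad\text{and}\quad w(\mE_{12}(p))\le\eta_p^2,\qquad\text{where }\eta_p=\frac{9pE}r.
\end{equation}

From now on $W=S_1\cup S_2$.

\begin{claim}\label{cl:normal}
If $A\subseteq W$ is not a face, then $[n]\sm A$ has a partition into $r$ faces in which each part is either exceptional or a block other than $S_1$ and $S_2$.
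\end{claim}

\begin{proof}
Cover $[n]\sm A$ by $r$ faces, using as many distinct blocks as possible. The block $S_1$ is not used, since otherwise adding $S_2$ would give $r+1$ faces covering $[n]$. The same holds for $S_2$. Keep one copy of each used block and shrink the other faces to obtain a partition of $[n]\sm A$. None of these other parts lies in an unused block, as we could then replace it by that block. In particular none is empty, so none lies in a used block either.
\end{proof}

Fix such a partition for each non-face $A\subseteq W$. Let $p(A)$ be the number of blocks that are not parts of it. Each exceptional part meets at most $p(A)$ blocks. We call $A$ \emph{split} if each of $S_1$ and $S_2$ is met by at least two parts. All probabilities below refer to a uniformly random $A\subseteq W$, and events involving the partition include the condition that $A$ is not a face.

We will apply Lemma~\ref{lem:count} with all counted parts exceptional. Every exceptional face has an exceptional subset with at most two elements: take an element outside all blocks, or two elements of different blocks. Hence, for at least a $4^{-s}$ fraction of the sets $Y$, the traces of $s$ given exceptional parts are all exceptional. Each trace meets at most $p(A)$ blocks and has the same intersection with $W$ as its part. We may thus take $\theta=4^{-s}$, and the bound of Lemma~\ref{lem:count} becomes
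\begin{equation}\label{eq:count}
\Pr(A\in\mA)\le2^{\varphi-b}\,8^s\,|\mK|\,2^{-sq}.
\end{equation}
We also note that $2^{\Phi-b}\le2r^4$, by \eqref{eq:N} and \eqref{eq:Phi}.

\begin{claim}\label{cl:split}
The set $A$ is split with probability at least $3/4$.
\end{claim}

\begin{proof}
Count all exceptional parts. If $p(A)=p$, the uncounted parts have total value at most $\Phi-p$. Summing \eqref{eq:count} over $s$ with $\mK=\binom{\mE}s$ gives
\[
\Pr(p(A)=p)\le2r^4\,2^{-p}e^{8E}.
\]
As $E=O(\log r)$, there is $p_1=O(\log r)$ with $\Pr(p(A)>p_1)\le1/8$.

Suppose that $p(A)\le p_1$ and at most one part meets $S_1$. Then $S_1\sm A$ is empty or equals $X\cap S_1$ for some $X\in\mE_1(p_1)$. Since $|S_1|\ge q$, this has probability at most $2^{-q}+\eta_{p_1}=O(\log^2r/r)$. The same holds for $S_2$. Finally, $A$ is a face with probability $o(1)$.
\end{proof}

\begin{claim}\label{cl:few}
There is $p_2=O(E)$ such that $\Pr(A\text{ is split and }p(A)\le p_2)\ge1/2$.
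\end{claim}

\begin{proof}
If $A$ is split, its partition contains one of the following configurations of $h$ distinct parts:
\begin{itemize}
\item two parts, each meeting both $S_1$ and $S_2$ ($h=2$);
\item one part meeting both, a second meeting $S_1$, and a third meeting $S_2$ ($h=3$);
\item two parts meeting $S_1$ and two more meeting $S_2$ ($h=4$).
\end{itemize}
Suppose that $p(A)=p$, and again count all exceptional parts. By \eqref{eq:eta}, in each case the traces of the $h$ parts can be chosen in at most $\eta_p^42^{hq}$ ways. The other $s-h$ traces can be chosen in at most $(E2^q)^{s-h}/(s-h)!$ ways. Summing \eqref{eq:count} over $h$ and $s$, with $\varphi=\Phi-p$, gives
\[
\Pr(A\text{ is split and }p(A)=p)\le2r^4\,2^{-p}(8^2+8^3+8^4)\,\eta_p^4\,e^{8E}=O\bigl(2^{-p/2}e^{9E}\bigr).
\]
Since $E\ge1$, the sum of these terms over $p>p_2$ is at most $1/4$ when $p_2=\lceil KE\rceil$ and $K$ is a large absolute constant. Now apply Claim~\ref{cl:split}.
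\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Put $\eta=\eta_{p_2}=O(E^2/r)$. By Theorem~\ref{thm:structure} we have $\eta\le1/16$.

Consider the split sets $A$ with $p(A)\le p_2$. This time count only the parts that meet $W$, all of which are exceptional. The uncounted parts are pairwise disjoint faces, so we may take $\varphi=\Phi$. Suppose that $\alpha$ parts meet $S_1$ but not $S_2$, that $\beta$ parts meet $S_2$ but not $S_1$, and that $\gamma$ parts meet both. Then $s=\alpha+\beta+\gamma$, and $\alpha+\beta+2\gamma\ge4$ because $A$ is split. By \eqref{eq:eta}, the traces can be chosen in at most $\eta^{\alpha+\beta+2\gamma}2^{sq}$ ways. Claim~\ref{cl:few} and \eqref{eq:count} now give
\[
\frac12\le2^{\Phi-b}\sum_{\alpha+\beta+2\gamma\ge4}(8\eta)^{\alpha+\beta+2\gamma}=2^{\Phi-b}\cdot O(\eta^4)=2^{\Phi-b}\cdot O(E^8/r^4).
\]
Therefore $\Phi\ge b+4\log r-8\log E-O(1)$, and
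\[
N=\Phi+E-2\ge b+4\log r+(E-8\log E)-O(1).
\]
The function $E-8\log E$ is bounded below for $E\ge1$, which completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:main}}\label{sec:upper}

We construct a family $\mD_0$ in which no $r+1$ members cover $[n]$, and show that every extension of $\mD_0$ with this property is small. The notation of Section~\ref{sec:lower} is no longer in force.

Put $m=r-1$, $t=\ell+10$ and $d=4\ell+23$. Let $s_0\ge s_1\ge\dots\ge s_m\ge s_0-1$ be integers with sum $n+d$, so that $\sum_i2^{s_i}=g_r(n+d)$. The assumption on $n$ gives $s_0\ge4r(t+1)$. Partition $[n]$ into the following sets.
\begin{itemize}
\item For $i\in[m]$, a \emph{block} $S_i=B_i\cup Z_i^1\cup Z_i^2\cup Z_i^3\cup Z_i^4$ of size $s_i$, where the five sets are disjoint. The sets $Z_i^1,\dots,Z_i^4$ have size $t$ and are called \emph{regions}. Those with superscript $1$ or $2$ are on the \emph{left} side, and the others are on the \emph{right} side.
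\item For $i\in[m]$, a set $U_i=\{u_i,v_i^1,v_i^2,v_i^3\}$ of four \emph{keys} associated with $S_i$.
\item A set $T=\{t_1,t_2\}$ of two \emph{tokens}.
\item A set $B_0$ of size $s_0-d-4m-2$.
\end{itemize}
The sets $B_0,\dots,B_m$ are non-empty. Write $Q=B_0\cup U_1\cup\dots\cup U_m$, so that $|Q\cup T|=s_0-d$.

For $X\subseteq S_i\cup U_i\cup T$, let $J(X)=\{a\in\{0,\dots,4\}:Z_i^a\not\subseteq X\}$, where $Z_i^0$ stands for $B_i$. We call $X$ \emph{marked} if it contains a key or a token.

\begin{definition}
For $i\in[m]$, a set $X\subseteq S_i\cup U_i\cup T$ is of \emph{class $i$} if it satisfies all of the following.
\begin{enumerate}
\item[(R1)] If $X$ is marked, then it is disjoint from some region of $S_i$ and contains at most one key.
\item[(R2)] If $t_1\in X$, then $0\in J(X)$, or $J(X)$ contains $\{1,2\}$ or $\{3,4\}$.
\item[(R3)] If $t_2\in X$, then $0\in J(X)$, or $J(X)$ meets both $\{1,2\}$ and $\{3,4\}$.
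\item[(R4)] If $u_i\in X$, then $0\in J(X)$ or $|J(X)|\ge2$.
\item[(R5)] If $v_i^c\in X$, then $X\cap Z_i^1=\emptyset$ and $\{1,2,3,4\}\subseteq J(X)$. If $c=3$, then also $T\not\subseteq X$.
\end{enumerate}
A subset $H$ of the union of $Q$ and the regions is of \emph{class $0$} if it meets at most one region on each side, meets at most one region in each block, and satisfies at least one of the following.
\begin{enumerate}
\item[(H1)] $B_0\not\subseteq H$.
\item[(H2)] $H$ omits keys associated with two different blocks.
\item[(H3)] For some $i$, we have $H\subseteq Q\cup Z_i^1$ and $Z_i^1\not\subseteq H$, and $H$ omits $v_i^3$ or omits two keys of $U_i$.
\end{enumerate}
Let $\mD_0$ consist of all sets of classes $0,1,\dots,m$. In particular $S_i\in\mD_0$ for all $i\in[m]$.
\end{definition}

\begin{claim}\label{cl:nocover}
No $r+1$ members of $\mD_0$, with repetition allowed, cover $[n]$.
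\end{claim}

\begin{proof}
Suppose that $r+1=m+2$ members cover $[n]$, and assign each of them one class to which it belongs. Only sets of class $i$ meet $B_i$. So one class occurs twice and every other class occurs once.

Suppose first that class $0$ occurs twice. For $i\in[m]$, the set $X_i$ of class $i$ contains $B_i$, and each region $Z_i^a$ with $a\in J(X_i)$ is met by a set of class $0$. Let $t_1\in X_i$ and $t_2\in X_j$. By (R2) and (R3), the two sets of class $0$ together meet three regions of one block if $i=j$, and three regions on one side if $i\ne j$. Both are impossible.

Suppose now that class $l\in[m]$ occurs twice, with sets $X$ and $X'$. Let $H$ be the set of class $0$, so that $B_0\subseteq H$. For $i\in[m]\sm\{l\}$, the block $S_i$ is covered by $H$ and the set $X_i$ of class $i$. Hence $0\notin J(X_i)$ and $|J(X_i)|\le1$, so $X_i$ is unmarked by (R2)--(R5). Thus $X\cup X'$ contains $T$ and every key that $H$ omits. It follows that $H$ satisfies neither (H1) nor (H2), and so it satisfies (H3) with $i=l$.

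If $H$ omits $v_l^3$, then one of $X,X'$ contains this key, and by (R5) the other contains a token. If $H$ omits two keys, then $X$ and $X'$ contain one each by (R1), and one of these keys is not $u_l$. In either case we may assume that $X$ contains some $v_l^c$ and that $X'$ is marked. By (R5) and (H3), the set $X\cup H$ omits an element of every region of $S_l$. By (R1), the set $X'$ is disjoint from one of these regions. That region is not covered, a contradiction.
\end{proof}

\begin{claim}\label{cl:nonfaces}
For each of the following sets $A$, some $r$ members of $\mD_0$ cover $[n]\sm A$.
\begin{enumerate}
\item[(i)] $A=\{x,y\}$, where $x\in B_i$ for some $i\in[m]$, and $y\in B_0$ or $y\in S_j\cup U_j$ for some $j\ne i$.
\item[(ii)] $A=\{x,z,z'\}$, where $x\in B_0$ and $z,z'$ lie in different regions on the same side.
\item[(iii)] $A=\{z_1,z_2,z_3,z_4,y\}$, where $z_a\in Z_i^a$ and $y\in U_i\cup T$ for some $i\in[m]$.
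\end{enumerate}
\end{claim}

\begin{proof}
We use one set of each class. Unless another is specified, the set of class $l\in[m]$ is $S_l$. In each list the last set is of class $0$.

(i) Let $P=(S_i\sm(Z_i^1\cup\{x\}))\cup\{u_i\}\cup T$, which is of class $i$. If $y\in B_0\cup U_j$, use $P$ and $(Q\sm\{u_i,y\})\cup Z_i^1$. The latter satisfies (H1) or (H2). If $y\in S_j$, choose a right region $Z$ of $S_j$ with $y\notin Z$, and use
\[
P,\qquad(S_j\sm(Z\cup\{y\}))\cup\{u_j\},\qquad(Q\sm\{u_i,u_j\})\cup Z_i^1\cup Z.
\]

(ii) We need only (R1)--(R3) and (H1), which treat the two sides alike. So assume that $z\in Z_i^a$ and $z'\in Z_j^{a'}$ with $a,a'\in\{1,2\}$. If $i\ne j$, use
\[
(S_i\sm(Z_i^{3-a}\cup\{z\}))\cup\{t_1\},\qquad(S_j\sm(Z_j^3\cup\{z'\}))\cup\{t_2\},\qquad(Q\sm\{x\})\cup Z_i^{3-a}\cup Z_j^3.
\]
If $i=j$, use $(S_i\sm(Z_i^3\cup\{z,z'\}))\cup T$ and $(Q\sm\{x\})\cup Z_i^3$.

(iii) Let $P=S_i\sm(Z_i^1\cup\{z_2,z_3,z_4\})$ and $Z=Z_i^1\sm\{z_1\}$. If $y\in T$, use $P\cup\{v_i^3\}\cup(T\sm\{y\})$ and $(Q\sm\{v_i^3\})\cup Z$. If $y\in U_i$, choose $v\in\{v_i^1,v_i^2\}\sm\{y\}$, and use $P\cup\{v\}\cup T$ and $(Q\sm\{v,y\})\cup Z$. Both sets of class $0$ satisfy (H3).
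\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Claim~\ref{cl:nocover}, we may extend $\mD_0$ to a family $\mD$ that is maximal subject to no $r+1$ members covering $[n]$. The complements of its members form a maximal $(r+1)$-wise intersecting family. No member of $\mD$ contains a set listed in Claim~\ref{cl:nonfaces}. We divide the members $X\in\mD$ into three kinds.

If $X$ meets $B_i$ with $i\in[m]$, then $X\subseteq S_i\cup U_i\cup T$ by (i). By (iii), either $X\subseteq S_i$ or $X$ is disjoint from a region of $S_i$. The number of these members is at most
\[
\sum_{i=1}^m\bigl(2^{s_i}+4\cdot2^{s_i-t+6}\bigr)\le\sum_{i=1}^m2^{s_i}+2^{s_0-2}.
\]

If $X$ meets $B_0$, then it avoids $B_1,\dots,B_m$ by (i), and meets at most one region on each side by (ii). There are at most $(2m)^22^{s_0-d+2t}\le2^{s_0-1}$ such members.

Every other member consists of keys, tokens and elements of regions. There are at most $2^{4mt+4m+2}\le2^{s_0-2}$ of these.

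In total, $|\mD|\le\sum_{i=0}^m2^{s_i}=g_r(n+d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $g_r(x+1)-g_r(x)=2^{\lfloor x/r\rfloor}$, which is $O(2^{n/r})$ for $x\le n+4\log k+O(1)$. The arguments of $g_r$ in Theorems~\ref{thm:lower} and~\ref{thm:upper} differ from $n+\lfloor4\log k\rfloor$ by $O(1)$. This gives the upper bound for all $r\ge2$ and the lower bound for $r\ge r_0$. For $r<r_0$ we have $g_r(n+\lfloor4\log k\rfloor)=O(2^{n/r})$, so the lower bound is trivial.

If $r$ divides $n$, then $g_r(n+x)=(r+x)2^{n/r}$ for $0\le x\le r$. This gives the last assertion, since the finitely many $k$ with $4\log k>r$ only affect the constant.
\end{proof}

\section{The Case when $k$ is Small}\label{sec:small}

We have not optimized the additive constants. When $k-1$ divides $n$, the coefficient of $2^{n/(k-1)}$ in Theorem~\ref{thm:upper} is smaller than $(k-1)2^{k-3}$ for $k\ge9$, and smaller than $4k-10$ for $k\ge25$. For the first few values of $k$, the error term in Theorem~\ref{thm:main} is as large as the main term, and the results of~\cite{BCHLLTT,Janzer} remain stronger.

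Our arguments do not give the exact coefficient for any single $k\ge4$, nor the extremal families. It would be interesting to decide whether Janzer's coefficient $6$ is optimal when $k=4$ and $3$ divides $n$.

\end{document}
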